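\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\brn}{{\mathbb{R}^n}}
\newcommand{\pr}{\mathcal{P}_2}
\newcommand{\dd}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sv}{\mathsf{v}}
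\newcommand{\dn}[1]{\frac{d#1}{d\nu}}
\allowdisplaybreaks

\title{Degenerate Mean Field Type Control with Linear Diffusion:\\ a Short Proof for the Bellman and Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bensoussan, Huang, Tang and Yam on the master equation of a mean field type control problem with linear dynamics and a degenerate, unbounded diffusion. The optimal control is the zero of a strongly monotone map, and one implicit function lemma gives its derivatives in the state and in the measure. An exact identity for the Hessian of the value then supplies the remaining regularity, so that no linearized forward-backward system and no second variation is needed. Both existence and uniqueness for the master equation reduce to the Bellman equation. The estimates are pointwise. We also correct a factor $\frac12$ in the original equation, which matters when the diffusion depends on the measure.

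\medskip
\noindent{\bf Mathematics Subject Classification} 35R15, 49N80, 93E20, 60H30.
\end{abstract}

\section{Introduction}

The value of a mean field type control problem is a function of time and of a probability measure. Formally it solves a Bellman equation, and its linear functional derivative solves a master equation; see Bensoussan-Frehse-Yam \cite{BFY}. Classical solutions of master equations are usually obtained by repeatedly linearizing a forward-backward system. This is done for PDEs in Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL}, and for forward-backward stochastic differential equations (FBSDEs) in Chassagneux-Crisan-Delarue \cite{CCD}, Carmona-Delarue \cite{CD} and Gangbo-M\'esz\'aros-Mou-Zhang \cite{GMMZ}. For convex control problems, see Gangbo-M\'esz\'aros \cite{GM} in the deterministic case and Bensoussan-Tai-Yam \cite{BTY} for a constant diffusion.

Bensoussan-Huang-Tang-Yam \cite{BHTY} allow a diffusion that is affine in the state and its mean, with no ellipticity. Their final result, \cite[Theorem 8.3]{BHTY}, is the classical well-posedness of the master equation. They solve the optimality FBSDEs by continuation and then introduce four linearized FBSDEs, the last of which is a second variation. The degenerate theory has since been extended along these lines in \cite{BHTY2} and by Huang \cite{Hu}. Other recent methods work under different hypotheses. Bensoussan-Huang-Yam \cite{BHY} and Jackson-M\'esz\'aros \cite{JM} assume non-degenerate noise. Mou-Zhang-Zhou \cite{MZZ} bootstrap a representation formula on short time intervals.

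In this article we prove the theorem of \cite{BHTY}, under both of its convexity regimes, as Theorem~\ref{thm:master}. The proof has three steps.
\begin{enumerate}
\item The state is an affine function of the initial point and the control, so the optimal control is the zero of a strongly monotone map. Maps with bounded continuous derivatives in a point and in a measure are stable under composition and under solving such equations. This yields all first derivatives at once, including their continuity in time.
\item The increment of the Hessian of the value is given exactly by the increment of the Hessian of the cost, evaluated on two first variations; see \eqref{eq:exact}. It can therefore be differentiated without differentiating those variations.
\item The master equation says that $-\dd_t\U$ is the linear functional derivative of the Hamiltonian of the Bellman equation. So \emph{every} classical solution is the derivative of a solution of the Bellman equation, and uniqueness follows from the verification theorem.
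\end{enumerate}
Beyond elementary analysis, we use only It\^o's formula and the standard solvability and moment estimates for Lipschitz SDEs and BSDEs.

Several ingredients have precedents. The lifting of measures to random variables is due to P.-L. Lions, and the contraction for monotone maps to Zarantonello \cite{Za}. For control problems without mean field, Li-Yu \cite{LY} replace continuation by gradient descent in a Hilbert space and obtain a classical solution of the HJB equation. That is the closest work to our first step. Pointwise representations of measure derivatives appear in \cite{GMMZ,MZZ}, and Lemma~\ref{lem:flat} is a variant of \cite[Proposition 5.51]{CD} without a Lipschitz hypothesis. The second step is an instance of Wigner's $2n+1$ rule in perturbation theory. Differentiating the Bellman equation to obtain existence is the route of \cite{BFY,BWYY,BHTY}. Perturbations on small events, the derivation of the chain rule from the linear functional derivative, and piecewise constant near-optimal controls are familiar devices.

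The statement in \cite{BHTY} needs two repairs. One factor $\frac12$ in the equation must be removed, and the diffusion must be continuous in time. Remark~\ref{rem:compare} shows by examples that both are necessary.

Section~\ref{sec:2} sets up the calculus and Section~\ref{sec:3} the control problem. Section~\ref{sec:4} treats the optimal control and the FBSDEs, Section~\ref{sec:5} the Bellman equation, and Section~\ref{sec:6} the master equation. The proofs for Sections~\ref{sec:2}, \ref{sec:4}, \ref{sec:5} and \ref{sec:6} are in Appendices~\ref{app:A}, \ref{app:B}, \ref{app:C} and \ref{app:D}.

\section{Problem Setting and Notations}\label{sec:2}

\subsection{Wasserstein space and random variables}

Let $E,E'$ be separable Hilbert spaces. The space $\pr(E)$ of probability measures with finite second moment carries the metric $W_2$. We write $\bar m$ for the mean of $m$, and $|m|_2^2$ for its second moment. Let $\Omega_0=[0,1]$ with Lebesgue measure and expectation $\e_0$, and let $[\be]$ be the law of $\be\in L^2(\Omega_0;E)$. A tilde marks an independent copy.

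Every coupling can be realized on $\Omega_0$. By Skorokhod's theorem, so can every $W_2$-convergent sequence, with convergence almost surely and in $L^2$. Thus a function of $[\be]$ is continuous, or Lipschitz, if it is so as a function of $\be$.

\subsection{Derivatives of functionals}

A \emph{linear functional derivative} of a continuous $k:\pr(\brn)\to\br$ is a continuous function $\dn{k}(m)(\xi)$, of quadratic growth in $\xi$ uniformly for bounded $|m|_2$, such that
\begin{equation}\label{eq:flat}
k(m')-k(m)=\int_0^1\!\!\int\dn{k}(m_\theta)(\xi)\,d(m'-m)(\xi)\,d\theta,\qquad m_\theta:=(1-\theta)m+\theta m'.
\end{equation}
It is unique up to a function of $m$. The symbol $\dn{k}$ always denotes the choice with $\dn{k}(m)(0)=0$, and an arbitrary choice is called a \emph{version}. Put $\dd k:=D_\xi\dn{k}$. If $\dd k$ is continuous with linear growth, then \eqref{eq:flat} shows that $X\mapsto k([X])$ has the G\^ateaux derivative $\bh\mapsto\e_0[\dd k([X])(X)\bh]$. We need the converse.

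\begin{lemma}\label{lem:flat}
Let $k$ be continuous, and let $X\mapsto k([X])$ have the G\^ateaux derivative $\bh\mapsto\e_0[K([X],X)\bh]$, where $K$ is continuous and $|K(m,\xi)|\le C(1+|m|_2+|\xi|)$. Then $\dn{k}$ exists, and
\[
\dn{k}(m)(\xi)=\int_0^1K(m,\theta\xi)\,\xi\,d\theta.
\]
\end{lemma}

The maps below depend on a parameter $t\in[0,T]$, which is often left out of the notation.

\begin{definition}
A continuous map $\Phi:[0,T]\times E\times\pr(E)\to E'$ is \emph{regular} if, for each $t$, the map $(e,\be)\mapsto\Phi(e,[\be])$ has the G\^ateaux derivative
\[
(h,\bh)\mapsto D\Phi(e,[\be])h+\e_0\big[\dd\Phi(e,[\be],\be)\bh\big],
\]
where the linear operators $D\Phi(e,\pi),\,\dd\Phi(e,\pi,\hat e):E\to E'$ are uniformly bounded and strongly continuous in $(t,e,\pi,\hat e)$.
\end{definition}

A regular map is Lipschitz in $(e,\pi)$, uniformly in $t$. By dominated convergence, its \emph{lift} $\boldsymbol\Phi(\be):=\Phi(\be,[\be])$ has the bounded, strongly continuous G\^ateaux derivative
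\begin{equation}\label{eq:lift}
\bh\mapsto D\Phi(\be,[\be])\bh+\tilde\e_0\big[\dd\Phi(\be,[\be],\tilde\be)\tilde\bh\big].
\end{equation}
Maps are composed in the same way as their lifts:
\[
(\Phi\circ\Psi)(e,\pi):=\Phi\big(\Psi(e,\pi),\Psi(\cdot,\pi)_\#\pi\big).
\]

\begin{lemma}\label{lem:comp}
If $\Phi$ and $\Psi$ are regular, so is $\Phi\circ\Psi$, and $D(\Phi\circ\Psi)=D\Phi\,D\Psi$.
\end{lemma}

\begin{lemma}\label{lem:ift}
Let $\A$ be a separable Hilbert space and $E=\brn\times\A$. Let $N:[0,T]\times E\times\pr(E)\to\A$ be regular. Suppose that for some $\kappa>0$ and all $t,X,\ba,\ba'$,
\begin{equation}\label{eq:mono}
\e_0\big\langle\mathbf N(X,\ba')-\mathbf N(X,\ba),\ba'-\ba\big\rangle\ge\kappa\,\e_0|\ba'-\ba|^2 .
\end{equation}
Then there is a regular map $\se(x,m)=(x,a(x,m))$ on $\brn\times\pr(\brn)$ such that, with $\pi_m:=\se(\cdot,m)_\#m$,
\begin{itemize}
\item[(i)] $a(X,[X])$ is the only zero of $\mathbf N(X,\cdot)$, for every $X\in L^2(\Omega_0;\brn)$;
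\item[(ii)] $a(x,m)$ is the only zero of $N(x,\cdot,\pi_m)$, for every $(x,m)$.
\end{itemize}
\end{lemma}

In both lemmas, the bounds on the derivatives of the new map and on its value at $(0,\delta_0)$ depend only on $\kappa$ and on the corresponding bounds for the given maps.

\section{Problem Formulation}\label{sec:3}

\subsection{Mean field type control problem}

Let $w$ be an $n$-dimensional Wiener process on its canonical space $(\Omega,\mathbb P)$. At time $t$ we are given initial information independent of $w$, which includes an initial state $X$ of law $m\in\pr(\brn)$. A control is a square integrable $\br^d$-valued process $v$, progressively measurable for this information and the increments of $w$ after $t$. With $\mu_s$ the law of $Y_s$, the state and the cost are
\begin{gather*}
dY_s=f(Y_s,\mu_s,v_s,s)\,ds+\sum_j\sigma^j(Y_s,\mu_s,s)\,dw_j(s),\qquad Y_t=X,\\
J(v)=\e\Big[\int_t^Tg(Y_s,\mu_s,v_s,s)\,ds+g_T(Y_T,\mu_T)\Big].
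\end{gather*}
The value is $\V(m,t):=\inf_vJ(v)$. We will see that it depends on the initial information only through $m$.

Write $z=(x,v)$, $g(z,m)$ for $g(x,m,v,s)$, and $\dd^2g:=D_{\xi'}D_\xi\frac{d^2g}{d\nu^2}$. As in \cite{BHTY}, mixed derivatives may be taken in any order. We keep the labels of that paper for the assumptions.

\medskip\noindent
\textbf{(B1)} $f=f_0(s)+f_1(s)x+f_2(s)\bar m+f_3(s)v$ and $\sigma^j=\sigma^j_0(s)+\sigma^j_1(s)x+\sigma^j_2(s)\bar m$, with all coefficients bounded by $l$.

\smallskip\noindent
\textbf{(B2)} $|g|\le l(1+|z|^2+|m|_2^2)$. The derivatives $D_z^2g$, $D_z\dd g$, $D_\xi\dd g$, $\dd^2g$ are continuous in all arguments, and their blocks are bounded by $l$. The same holds for $g_T$.

\smallskip\noindent
\textbf{(B2$'$)} (B2) holds. In addition $D_z^3g$, $D_z^2\dd g$, $D_zD_\xi\dd g$, $D_\xi^2\dd g$, $D_\xi\dd^2g$ are continuous, with blocks bounded by $l$. The same holds for $g_T$.

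\smallskip\noindent
\textbf{(B3)} For some $\lambda>0$, one of the following holds.
\begin{itemize}
\item[(i)] $g-\lambda|v|^2$ is convex in $v$, and $\lambda\ge c(l,T)$, the constant fixed in Appendix~\ref{app:B1}.
\item[(ii)] $\dn{g}$ is convex in $\xi$, and
\[
g(z',m')-g(z,m)\ge D_zg(z,m)\cdot(z'-z)+\int\dn{g}(z,m)\,d(m'-m)+\lambda|v'-v|^2 .
\]
The same holds for $g_T$, without the last term.
\end{itemize}
\textbf{(B4)} $f$, $\sigma$ and $g$ are continuous in time.

\medskip
The requirement that $\sigma$ be free of $v$ is part of (B4) in \cite{BHTY}; we have placed it in (B1). That paper's (B2$'$) has further growth conditions, which we do not use. From now on (B1)--(B4) are in force, and (B2$'$) is assumed only where stated. Constants $C$ depend on $l,T,\lambda$. Dependence on the dimensions is not displayed.

By (B2), $D_zg$ and $\dd g$ are Lipschitz in $(z,m,\xi)$. Taylor's formula for $(z,y)\mapsto g(z,\delta_y)$ shows that their values at $(0,\delta_0,0)$ are bounded by $C$ and continuous in time. Integrating the second derivatives, we see that they have linear growth and are jointly continuous. The Hamiltonian is
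\[
H(x,m,s;p,q):=\min_v\{p\cdot f+g\}+\sum_jq^j\cdot\sigma^j .
\]
By strong convexity, the minimizer $\hat v(x,m,s;p)$ is the unique solution of $D_vg+f_3^*p=0$. It is continuous, Lipschitz in $(x,m,p)$, and of linear growth. The envelope theorem gives
\begin{equation}\label{eq:dH}
D_pH=f(x,m,\hat v,s),\qquad \dn{H}(\xi)=p\cdot f_2\xi+\sum_jq^j\cdot\sigma_2^j\xi+\dn{g}(x,m,\hat v,s)(\xi).
\end{equation}

\subsection{FBSDEs}

For $z=(y,v)$ and $\chi\in\pr(\br^{n+d})$ with first marginal $\mu$, set
\begin{equation}\label{eq:phi}
\varphi(z,\chi)=(\varphi^y,\varphi^v):=D_zg(z,\mu)+\Big(\int\dd g(z',\mu)(y)\,d\chi(z'),\ 0\Big).
\end{equation}
If $Z$ has law $\chi$, then $\varphi(Z,\chi)$ is the $L^2$-gradient of $Z\mapsto\e\,g(Z,\mu)$. Define $\varphi_T$ from $g_T$ in the same way. The optimality system of \cite{BHTY} is the following family of FBSDEs on $[t,T]$, indexed by $x\in\brn$:
\begin{equation}\label{eq:FB}
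\left\{\begin{aligned}
dY^x&=f(Y^x,\mu_s,v^x,s)\,ds+\sum_j\sigma^j(Y^x,\mu_s,s)\,dw_j,\qquad v^x=\hat v(Y^x,\mu_s,s;P^x),\\
-dP^x&=\Big[f_1^*P^x+\sum_j\sigma_1^{j*}Q^{x,j}+\vartheta+\varphi^y(Y^x,v^x,\chi_s)\Big]ds-\sum_jQ^{x,j}dw_j,\\
Y^x(t)&=x,\qquad P^x(T)=\varphi_T^y(Y^x(T),\mu_T).
\end{aligned}\right.
\end{equation}
Here $\chi_s$ is the law of $(Y^x(s),v^x(s))$ under $m\otimes\mathbb P$, with first marginal $\mu_s$, and
\[
\vartheta:=\int\e\Big[f_2^*P^x+\sum_j\sigma_2^{j*}Q^{x,j}\Big]dm(x).
\]
Solutions are adapted, measurable in $x$, and square integrable both for each $x$ and under $m\otimes\mathbb P$. We write $P_{xmt}$ for $P^x$ to display the initial data.

\subsection{Lifting to a static problem}

We first place all initial times on one space. For $s>T$ put $f=\sigma=0$ and $g=\lambda|v|^2$. Run the problem on $[t,t+T]$, in the elapsed time $r=s-t\in[0,T]$. The state is frozen after $s=T$, so the value does not change. Let $\rho$ be Lebesgue measure on $[0,T)$ plus a unit mass at $T$. Let $g_r,\varphi_r$ denote $g,\varphi$ at time $t+r$ if $r<T$, and $g_T,\varphi_T$ if $r=T$.

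Let $\A$ be the space of progressively measurable processes in $L^2(\Omega\times[0,T];\br^d)$, each set to zero at $r=T$. Put
\[
E:=\brn\times\A,\qquad \Z:=L^2(\mathbb P\otimes\rho;\br^{n+d}).
\]
As a function of the initial information, an initial state together with a control is an $E$-valued random variable $\be=(X,\ba)$. By (B1), the state-control pair is
\[
\mathbf Z=\Lambda(\be,[\be]),\qquad \Lambda(e,\pi):=Ae+B\bar\pi+Z_0 .
\]
Here $Z_0$ is the pair for $\be=0$. For $e=(x,\alpha)$, we have $Ae=(y,\alpha)$ and $Be=(y',0)$, where
\begin{equation}\label{eq:AB}
\begin{aligned}
dy&=(f_1y+f_3\alpha)\,dr+\sum_j\sigma_1^jy\,dw_j,&y(0)&=x,\\
dy'&=(f_1y'+f_2\e[y+y'])\,dr+\sum_j(\sigma_1^jy'+\sigma_2^j\e[y+y'])\,dw_j,\quad&y'(0)&=0.
\end{aligned}
\end{equation}
The cost is $\mathbf J(\be)=\e\int g_r(\mathbf Z(r),\mu_r)\,d\rho(r)$. It depends only on $t$ and the law of $\be$, so the initial information may be carried by $\Omega_0$.

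For $\Pi=[\mathbf Z]\in\pr(\Z)$, let $\Pi_r$ be the law of $\mathbf Z(r)$ on $\Omega_0\times\Omega$. It is determined by $\Pi$ for $\rho$-almost every $r$. Define
\[
\Gamma(Z,\Pi)(r):=\varphi_r(Z(r),\Pi_r),\qquad \Gamma'(Z,\Pi)(r):=D_z\varphi_r(Z(r),\Pi_r),\qquad \Lambda^*(Z,\Pi):=A^*Z+B^*\bar\Pi,
\]
and set
\[
F=(F^x,F^\alpha):=\Lambda^*\circ\Gamma\circ\Lambda,\qquad M:=\Gamma'\circ\Lambda .
\]
The values of $M$ are symmetric matrix-valued processes, bounded by $C$.

\section{Well-posedness of FBSDEs \eqref{eq:FB} and Regularity of the Solution}\label{sec:4}

\begin{lemma}\label{lem:F}
The maps $\Lambda$ and $F$ are regular, $DF=A^*MA$, and the lift $\mathbf F$ is the gradient of $\mathbf J$. The map $N=F^\alpha$ satisfies \eqref{eq:mono} with $\kappa=\lambda$. Under (B2$'$), $M$ is also regular, with values in $L^2(\mathbb P\otimes\rho)$.
\end{lemma}

Let $\se=(x,a)$ be given by Lemma~\ref{lem:ift} for $N=F^\alpha$. By Lemma~\ref{lem:comp}, the following maps of $(x,m,t)$ are regular:
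\[
\pp:=F^x\circ\se,\qquad \mathsf Z:=\Lambda\circ\se .
\]
We also write $\mathsf M:=M\circ\se$ and $\zeta:=D_x\mathsf Z=A\,D\se$. Thus $\zeta$ is an $(n+d)\times n$ matrix-valued process, the first variation of the optimal pair.

\begin{theorem}\label{thm:FB}
\begin{itemize}
\item[(a)] The unique optimal control is $a(X,m,t)$, and $\V$ is continuous.
\item[(b)] The matrix $D_x\pp$ is symmetric, $\dn{\V}$ exists, and $D_x\dn{\V}=\pp$.
\item[(c)] If a prime denotes evaluation at $(x',m',t)$ in place of $(x,m,t)$, then
\begin{equation}\label{eq:exact}
D_x\pp'-D_x\pp=\e\int\zeta^*(\mathsf M'-\mathsf M)\,\zeta'\,d\rho .
\end{equation}
\item[(d)] FBSDEs \eqref{eq:FB} have a unique solution, and $P_{xmt}(t)=\pp(x,m,t)$.
\end{itemize}
\end{theorem}

\begin{remark}
In this section, the absence of $v$ from $\sigma$ is used only for continuity in $t$. For fixed $t$, the proofs allow a term $\sigma_3^jv$. One adds $\sigma_3^j\alpha\,dw_j$ to the first line of \eqref{eq:AB} and replaces $f_3^*P$ by $f_3^*P+\sum_j\sigma_3^{j*}Q^j$. This gives the solvability of the FBSDEs with controlled diffusion as well.
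\end{remark}

\section{Bellman Equation}\label{sec:5}

Let $\mathcal C_1$ be the class of fields $u(x,m,t)$ that are gradients in $x$, with $u$ and $D_xu$ continuous, $|u|\le K(1+|x|+|m|_2)$ and $|D_xu|\le K$ for some $K$. Theorem~\ref{thm:FB} shows that $\pp\in\mathcal C_1$. For $u\in\mathcal C_1$, define the continuous function
\[
\HH[u](m,t):=\int H\big(\xi,m,t;u(\xi,m,t),\tfrac12D_\xi u(\xi,m,t)\,\sigma(\xi,m,t)\big)\,dm(\xi).
\]
The Bellman equation is
\begin{equation}\label{eq:bellman}
\dd_tW+\HH\Big[D_x\dn{W}\Big]=0,\qquad W(m,T)=G_T(m):=\int g_T(x,m)\,dm(x).
\end{equation}
A \emph{classical solution} is a continuous $W$, differentiable in $t$, that satisfies \eqref{eq:bellman} with $D_x\dn{W}\in\mathcal C_1$.

\begin{theorem}\label{thm:bellman}
The value function $\V$ is the unique classical solution of \eqref{eq:bellman}. The optimal control has the feedback form $v_s=\hat v(Y_s,\mu_s,s;\pp(Y_s,\mu_s,s))$.
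\end{theorem}

\section{Mean Field Type Master Equation}\label{sec:6}

The feedback form bounds the higher moments of $\zeta$, which allows us to differentiate \eqref{eq:exact}.

\begin{lemma}\label{lem:hess}
Under (B2$'$), the map $D_x\pp$ is regular.
\end{lemma}

Let $\mathcal C_2$ consist of those $u\in\mathcal C_1$ for which $\dn{u}(x,m,t)(\xi)$ and $\dn{D_xu}(x,m,t)(\xi)$ exist, are continuous, and are bounded by $K(1+|m|_2+|\xi|)$ for some $K$. For $u\in\mathcal C_2$, leaving out the arguments $(m,t)$, put
\begin{equation}\label{eq:M}
\begin{aligned}
\MM[u](x):={}&H\big(x;u(x),\tfrac12D_xu(x)\sigma(x)\big)+\int\Big\{D_pH(\xi;u(\xi))\cdot\dn{u}(\xi)(x)\\
&+\frac12\operatorname{Tr}\Big[\sigma\sigma^*(\xi)\dn{D_\xi u}(\xi)(x)\Big]+\dn{H}\big(\xi;u(\xi),D_\xi u(\xi)\sigma(\xi)\big)(x)\Big\}\,dm(\xi).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:M}
For $u\in\mathcal C_2$, the function $\MM[u]$ is continuous in $(x,m,t)$ and is a version of the linear functional derivative of $\HH[u]$. Its quadratic growth in $x$ is uniform in $t$.
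\end{lemma}

The master equation is
\begin{equation}\label{eq:master}
\dd_tU+\MM[D_xU]=0,\qquad U(x,m,T)=U_T(x,m):=g_T(x,m)+\int\dn{g_T}(\xi,m)(x)\,dm(\xi).
\end{equation}
A \emph{classical solution} is a continuous $U$, differentiable in $t$, that satisfies \eqref{eq:master} with $D_xU\in\mathcal C_2$. By \eqref{eq:rep} below, for the solution we construct, the two measure derivatives of $u$ in \eqref{eq:M} are $D_\xi\dn{U}(\xi,m,t)(x)$ and $D_\xi^2\dn{U}(\xi,m,t)(x)$, as they are written in \cite{BHTY}.

\begin{theorem}\label{thm:master}
Assume (B1), (B2$'$), (B4), and either case of (B3). Then \eqref{eq:master} has a unique classical solution $\U$, and $\U$ is a version of the linear functional derivative of $\V$. The derivative $\dn{\U}$ exists, and
\begin{equation}\label{eq:rep}
\begin{aligned}
D_x\U&=P_{xmt}(t),&D_x^2\U&=D_xP_{xmt}(t),\\
D_x\dn{\U}&=\dn{P_{xmt}(t)},\qquad&D_x^2\dn{\U}&=\dn{D_xP_{xmt}(t)} .
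\end{aligned}
\end{equation}
These functions and $\dd_t\U$ are jointly continuous, and
\begin{equation}\label{eq:bounds}
|D_x\U|\le C(1+|x|+|m|_2),\qquad|D_x^2\U|\le C,\qquad\Big|D_x\dn{\U}(\xi)\Big|+\Big|D_x^2\dn{\U}(\xi)\Big|\le C|\xi| .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 8.3]{BHTY}}]\label{rem:compare}
\leavevmode

(a) The estimates there are in $L^2(m)$ and follow by integrating \eqref{eq:bounds}. In the first of them, $|x|^2$ on the right-hand side is to be read as $|m|_2^2$. The additive constants in the derivatives and the uniqueness class are left implicit there. We have fixed the former, and our class asks only for continuity and growth of the derivatives that occur in the equation.

(b) In \cite{BHTY}, the last argument of $\dn{H}$ is $\frac12D_\xi^2\U\sigma$ instead of $D_\xi^2\U\sigma$. By \eqref{eq:dH}, the two equations coincide when $\sigma_2=0$. In general the factor $\frac12$ is incorrect, because both factors of $\sigma\sigma^*$ depend on $m$. Take $n=d=1$, $f=0$, $\sigma=\bar m$, $g=v^2$ and $g_T=x^2$. Then $\V=|m|_2^2+(T-t)\bar m^2$, and every version of its derivative has the form
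\[
U=x^2+2(T-t)\bar mx+c(m,t).
\]
The only terms of the equation that depend on $x$ are $-2\bar mx$, from $\dd_tU$, and $qx$, from $\dn{H}$. They cancel for $q=D_\xi^2U\sigma=2\bar m$, but not for $q=\bar m$ when $\bar m\ne0$.

(c) Assumption (B4) of \cite{BHTY} is announced as a condition on $(f,\sigma,g)$, but it lists time continuity only for $f$ and $g$. It is needed for $\sigma$ too. With $f,g,g_T$ as in (b) and $\sigma=\sigma_1(s)x$, one finds $U=x^2\exp\int_t^T\sigma_1^2\,ds+c(m,t)$. This is not differentiable in $t$ at a jump of $\sigma_1^2$.
\end{remark}

\appendix

\section{Proof of Statements in Section~\ref{sec:2}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:flat}}

Let $\psi(m,\xi):=\int_0^1K(m,\theta\xi)\xi\,d\theta$, and let $X,X'$ have laws $m,m'$. Join $X$ to $X'$ through the origin by the path $\gamma_\theta=-\theta X$ for $\theta\in[-1,0]$ and $\gamma_\theta=\theta X'$ for $\theta\in[0,1]$. Take an event $S$ of probability $\epsilon$, independent of $(X,X')$. Let $X_\theta$ equal $\gamma_\theta$ on $S$ and $X$ elsewhere. Then $[X_{-1}]=m$ and $[X_1]=m_\epsilon$, so
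\[
\frac{k(m_\epsilon)-k(m)}{\epsilon}=\int_{-1}^1\e_0\big[K\big((1-\epsilon)m+\epsilon[\gamma_\theta],\gamma_\theta\big)\dot\gamma_\theta\big]\,d\theta .
\]
As $\epsilon\to0$, this tends to $\int\psi(m,\cdot)\,d(m'-m)$ by dominated convergence. Apply this with $m_\theta$ in place of $m$. The continuous function $\theta\mapsto k(m_\theta)$ then has the continuous right derivative $\int\psi(m_\theta,\cdot)\,d(m'-m)$ on $[0,1)$, which gives \eqref{eq:flat}. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}

The chain rule holds for G\^ateaux derivatives when the outer map is Lipschitz. Let $e',\hat e',\tilde e'$ be the images of $e,\hat e,\tilde e$ under $\Psi(\cdot,\pi)$, and let $\pi'$ be the image of $\pi$. By \eqref{eq:lift} and Fubini's theorem, $D(\Phi\circ\Psi)=D\Phi(e',\pi')D\Psi(e,\pi)$ and
\begin{align*}
\dd(\Phi\circ\Psi)(e,\pi,\hat e)={}&D\Phi(e',\pi')\,\dd\Psi(e,\pi,\hat e)+\dd\Phi(e',\pi',\hat e')\,D\Psi(\hat e,\pi)\\
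&+\int\dd\Phi(e',\pi',\tilde e')\,\dd\Psi(\tilde e,\pi,\hat e)\,d\pi(\tilde e).
\end{align*}
Products of bounded, strongly continuous families are bounded and strongly continuous. For the integral, use almost surely convergent representatives and dominated convergence. \qed

\subsection{Proof of Lemma~\ref{lem:ift}}

\emph{An elementary fact.} Let $R(p,u)$ be a Lipschitz, G\^ateaux differentiable map between Hilbert spaces, strongly monotone in $u$ with constant $\kappa$. For small $\tau>0$, the map $u\mapsto u-\tau R(p,u)$ is a contraction, so $R(p,\cdot)$ has a unique zero $u(p)$. Monotonicity gives
\begin{equation}\label{eq:resid}
\kappa\,|u-u(p)|\le|R(p,u)|\qquad\text{for all }u .
\end{equation}
Hence $u(p)$ is Lipschitz in $p$, and it is continuous in any further parameter in which $R$ is continuous. By the Lax-Milgram theorem, $D_uR$ has an inverse of norm at most $1/\kappa$. Put $\dot u=-(D_uR)^{-1}D_pR\,\dot p$. Then $R(p+\epsilon\dot p,u(p)+\epsilon\dot u)=o(\epsilon)$, so \eqref{eq:resid} shows that $\dot u$ is the G\^ateaux derivative of $u(p)$ in the direction $\dot p$. Finally, $(D_uR)^{-1}$ is strongly continuous whenever $D_uR$ is, since $L_k^{-1}-L^{-1}=L_k^{-1}(L-L_k)L^{-1}$.

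\emph{Construction.} Apply this fact to $\mathbf N$, and call the zero $\ba(X)$. The equation can also be solved in $L^2(m;\A)$, where $m=[X]$. By uniqueness, $\ba(X)$ is therefore a function of $X$ that is determined by $(m,t)$. So $\pi_m:=[(X,\ba(X))]$ is well defined and continuous in $(m,t)$.

The map $N(x,\cdot,\pi)$ is also strongly monotone with constant $\kappa$. To see this, let $(X,\ba)$ equal $(x,\alpha)$ on an event of probability $\epsilon$ and have conditional law $\pi$ elsewhere. Change $\alpha$ to $\alpha'$ on that event only, divide \eqref{eq:mono} by $\epsilon$, and let $\epsilon\to0$. The elementary fact, with parameter $(x,\be)$, now gives a unique zero $b(x,\pi)$. Its derivatives
\[
Db=-(D_\alpha N)^{-1}D_xN,\qquad\dd b=-(D_\alpha N)^{-1}\dd N
\]
are bounded and strongly continuous. Set $a(x,m):=b(x,\pi_m)$. Then $a(X,m)=\ba(X)$ almost surely, so (i) and (ii) hold. Moreover $D\se=(I,Db)$ satisfies $DN\,D\se=0$.

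\emph{Derivative in the measure.} Let $\be=\se(X,m)$, and let $\mathbf L$ be the derivative of $\mathbf N$ in $\ba$ at $\be$. Write the derivative of $X\mapsto(X,\ba(X))$ in the direction $\bh$ as $D\se(X,m)\bh+(0,\bb)$. Differentiating $\mathbf N=0$ by \eqref{eq:lift}, and using $DN\,D\se=0$, we get
\[
\mathbf L\bb=-\tilde\e_0\big[\dd N(\be,\pi_m,\tilde\be)\,D\se(\tilde X,m)\tilde\bh\big].
\]
Thus $\bb=\tilde\e_0[\bb_{\tilde X}\tilde\bh]$, where the linear map $\bb_\xi:\brn\to L^2(\Omega_0;\A)$ is defined by
\[
\bb_\xi:=-\mathbf L^{-1}\big[\dd N(\be,\pi_m,\se(\xi,m))\,D\se(\xi,m)\big].
\]
It is bounded and continuous in $(t,X,\xi)$. Like $\ba(X)$, it is a function of $X$ determined by $(t,m,\xi)$, because its equation can be solved in $L^2(m;\A)$. The chain rule gives
\[
\dd a(x,m,\xi)=\dd b(x,\pi_m,\se(\xi,m))\,D\se(\xi,m)+\e_0\big[\dd b(x,\pi_m,\be)\,(0,\bb_\xi)\big].
\]
This is bounded and continuous in $(t,x,m,\xi)$, so $\se$ is regular. \qed

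\section{Proof of Statements in Section~\ref{sec:4}}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:F}}\label{app:B1}

\emph{Regularity.} By Gronwall's inequality, $A$, $B$ and $Z_0$ are bounded by a constant depending on $(l,T)$. The norms of their increments between $t$ and $t'$ are bounded by a constant times the $L^2(0,T)$-distance between the coefficients shifted by $t$ and by $t'$. Here we use that $\alpha$ enters \eqref{eq:AB} only through the drift, where the Cauchy-Schwarz inequality applies. So $A,B,Z_0$ are norm continuous in $t$, and $\Lambda,\Lambda^*$ are regular.

From \eqref{eq:phi}, with $\hat z=(\hat y,\hat v)$ and $h=(h^y,h^v)$,
\begin{align*}
D_z\varphi(z,\chi)&=D_z^2g(z,\mu)+\operatorname{diag}\Big(\int D_\xi\dd g(z',\mu)(y)\,d\chi(z'),\,0\Big),\\
\dd\varphi(z,\chi,\hat z)h&=\dd D_zg(z,\mu)(\hat y)h^y+\Big(D_z\dd g(\hat z,\mu)(y)h+\int\dd^2g(z',\mu)(y,\hat y)h^y\,d\chi(z'),\,0\Big).
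\end{align*}
Both are bounded and continuous by (B2). The map $\Gamma$ has the derivatives
\[
(D\Gamma\,h)(r)=D_z\varphi_r(Z(r),\Pi_r)h(r),\qquad
(\dd\Gamma(Z,\Pi,\hat Z)h)(r)=\hat\e\big[\dd\varphi_r(Z(r),\Pi_r,\hat Z(r))h(r)\big],
\]
where $\hat\e$ integrates $\hat Z$ and $h$ over a copy of $\Omega$. Differentiability, continuity and strong continuity all follow by dominated convergence. Indeed, along a subsequence, $L^2$-convergent arguments converge almost everywhere with an $L^2$ majorant, and $\Pi_r$ converges for almost every $r$. The only discontinuity of $\varphi_r$ in $t$ occurs at $t+r=T$ with $r<T$, which is a $\rho$-null set of $r$. So $\Gamma$ is regular. By Lemma~\ref{lem:comp}, $F$ is regular and $DF=A^*MA$.

One more derivative in $z$ in the formulas for $D_z\varphi$ and $\dd\varphi$ produces exactly the derivatives listed in (B2$'$). Under that assumption, the same argument shows that $\Gamma'$, and hence $M$, is regular.

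\emph{Gradient and monotonicity.} The gradient of the cost with respect to $\mathbf Z$ is $\boldsymbol\Gamma(\mathbf Z)$. The lift of $\Lambda^*$ is the adjoint of $\be\mapsto A\be+B\e_0\be$. Hence $\mathbf F=\nabla\mathbf J$. For two controls with the same $X$, write $\Delta$ for differences. The left-hand side of \eqref{eq:mono} equals
\[
I:=\e\int\Delta\big[\varphi_r(\mathbf Z(r),\Pi_r)\big]\cdot\Delta\mathbf Z(r)\,d\rho(r).
\]
In case (B3)(i), strong convexity in $v$ and (B2) give, with norms in $L^2(\Omega_0\times\Omega\times[0,T])$ for the measure $\rho$,
\[
I\ge2\lambda\|\Delta\ba\|^2-C(l)\|\Delta Y\|\big(\|\Delta Y\|+\|\Delta\ba\|\big)\ge(2\lambda-c(l,T))\|\Delta\ba\|^2 .
\]
The last step uses the bounds on $A$ and $B$, and it defines $c(l,T)$.

In case (B3)(ii), let $Z=(Y,V)$ and $Z'=(Y',V')$ be random vectors, with $Z$ of law $\chi$ and $Y,Y'$ of laws $\mu,\mu'$. Convexity in $\xi$ gives
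\[
\int\dn{g}(z,\mu)\,d(\mu'-\mu)\ge\e[\dd g(z,\mu)(Y)\cdot(Y'-Y)].
\]
Inserting this in the inequality of (B3)(ii) and taking expectations, we obtain
\[
\e\,g(Z',\mu')-\e\,g(Z,\mu)\ge\e[\varphi(Z,\chi)\cdot(Z'-Z)]+\lambda\e|V'-V|^2 .
\]
Exchange $Z$ and $Z'$ and add, and do the same for $g_T$. This gives $I\ge2\lambda\|\Delta\ba\|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:FB}}

(a) The function $\mathbf J(X,\cdot)$ is strongly convex, and its gradient vanishes at $a(X,m)$. This control uses only $X$ and $w$, so it is admissible whatever the initial information. Thus $\V(m,t)=\mathbf J(\se(X,m))$, which is continuous by dominated convergence.

(b), (c) Since $F^\alpha\circ\se=0$, we have $F\circ\se=(\pp,0)$. Differentiating in $x$ gives $A^*\mathsf M\zeta h=(D_x\pp\,h,0)$ for $h\in\brn$. Hence
\begin{equation}\label{eq:key}
h'\cdot D_x\pp\,h=\langle\mathsf M\zeta h,A\eta\rangle_\Z\qquad\text{for every }\eta\in E\text{ with first component }h'.
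\end{equation}
The choice $\eta=D\se\,h'$ gives $D_x\pp=\e\int\zeta^*\mathsf M\zeta\,d\rho$, which is symmetric. The choice $\eta=D\se(x',m')h'$, together with symmetry, gives $D_x\pp=\e\int\zeta^*\mathsf M\zeta'\,d\rho$. Exchanging the two points gives $D_x\pp'=\e\int\zeta^*\mathsf M'\zeta'\,d\rho$. Subtracting proves \eqref{eq:exact}.

By the chain rule and $F\circ\se=(\pp,0)$, the map $X\mapsto\V([X],t)$ has the gradient $\pp(X,[X],t)$. Lemma~\ref{lem:flat} gives $\dn{\V}(x)=\int_0^1\pp(\theta x)\cdot x\,d\theta$. As $D_x\pp$ is symmetric, the gradient of this function is $\pp$.

(d) Take any measurable family $e^x=(x,v^x)\in E$ whose law $\pi$ under $m$ is in $\pr(E)$. The forward equation in \eqref{eq:FB} says that $(Y^x,v^x)=\Lambda(e^x,\pi)$. The backward equation is linear, and its source and terminal value are the $y$-component of $\gamma^x:=(\Gamma\circ\Lambda)(e^x,\pi)$. It has a unique solution. Indeed, its $m$-average is a BSDE whose driver is Lipschitz in $(P,Q,\e P,\e Q)$, with square integrable data, and such equations are uniquely solvable \cite{BLP}. This determines $\vartheta$, after which one solves for each $x$.

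Let $\eta\in E$, with $A\eta$ and $B\eta$ given by $y$ and $y'$ as in \eqref{eq:AB}. Apply It\^o's formula to $P^x\cdot y$. Apply it also to $P^x\cdot y'$ and average over $x$. With $\bar\gamma=\int\gamma^xdm(x)$, the results are
\[
\big\langle(P^x(t),D_vg+f_3^*P^x),\eta\big\rangle_E=\langle\gamma^x,A\eta\rangle_\Z+\e\int\vartheta\cdot y\,dr,\qquad\e\int\vartheta\cdot y\,dr=\langle\bar\gamma,B\eta\rangle_\Z .
\]
Therefore $F(e^x,\pi)=(P^x(t),D_vg+f_3^*P^x)$. After time $T$ the second component is $2\lambda v^x$. So the solutions of \eqref{eq:FB}, extended by $v^x=0$, correspond exactly to the families with $F^\alpha(e^x,\pi)=0$ for all $x$. By Lemma~\ref{lem:ift}(i) such a family has $\pi=\pi_m$, and by (ii) it is $\se(\cdot,m)$. In particular $P^x(t)=\pp(x,m,t)$. \qed

\section{Proof of Statements in Section~\ref{sec:5}}\label{app:C}

We prove Theorem~\ref{thm:bellman}. Let $W$ be a function with $u:=D_x\dn{W}\in\mathcal C_1$. Consider any control, with drift $f_s$ and diffusion $\sigma_s$ along its trajectory. For $s_1<s_2$, put $\mu^\theta=(1-\theta)\mu_{s_1}+\theta\mu_{s_2}$. Use \eqref{eq:flat}, and then the ordinary It\^o formula for $\dn{W}(\mu^\theta,s_2)(Y_s)$. This gives
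\begin{equation}\label{eq:ito}
W(\mu_{s_2},s_2)-W(\mu_{s_1},s_2)=\int_0^1\!\!\int_{s_1}^{s_2}\e\Big[u\cdot f_s+\tfrac12\operatorname{Tr}(\sigma_s\sigma_s^*D_xu)\Big]ds\,d\theta,
\end{equation}
where $u$ and $D_xu$ are evaluated at $(Y_s,\mu^\theta,s_2)$. The stochastic integral has mean zero because $\e\sup_s|Y_s|^2<\infty$.

\emph{Existence.} Let $t<t'$. The part of a control after $t'$ is a control for the problem starting at $t'$, if the past is counted as initial information. Also, any control on $[t,t']$ can be continued by $a(Y_{t'},\mu_{t'},t')$. So Theorem~\ref{thm:FB}(a) gives
\[
\V(m,t)-\V(m,t')=\min_v\Big\{\e\int_t^{t'}g\,ds+\V(\mu_{t'},t')-\V(m,t')\Big\},
\]
and the optimal control for $(m,t)$ attains the minimum for every $t'$. By \eqref{eq:ito}, the expression in braces equals
\[
\int_0^1\!\!\int_t^{t'}\e\Big[g+\pp\cdot f_s+\tfrac12\operatorname{Tr}(\sigma_s\sigma_s^*D_x\pp)\Big]ds\,d\theta,
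\]
with $\pp$ and $D_x\pp$ evaluated at $(Y_s,\mu^\theta,t')$.

For a fixed control, as $t'\downarrow t$, we have $Y_s\to X$ in $L^2$ and $\mu_s,\mu^\theta\to m$, uniformly in $s$ and $\theta$. For the optimal control, bound the integrand below by $H(Y_s,\mu_s,s;\pp,\frac12D_x\pp\,\sigma_s)$. For an upper bound, use the constant control $\hat v(X,m,t;\pp(X,m,t))$. By continuity and quadratic growth, both bounds equal $(t'-t)\HH[\pp](m,t)+o(t'-t)$. Thus the continuous function $\V(m,\cdot)$ has the continuous right derivative $-\HH[\pp](m,\cdot)$. Since $\V(\cdot,T)=G_T$, it is a classical solution.

\emph{Uniqueness.} Let $W$ be a classical solution, and put $\sv(y,\mu,s):=\hat v(y,\mu,s;u(y,\mu,s))$. Add
\[
W(\mu_{s_1},s_2)-W(\mu_{s_1},s_1)=-\int_{s_1}^{s_2}\HH[u](\mu_{s_1},s)\,ds
\]
to \eqref{eq:ito}, sum over a partition of $[t,T]$, and let the mesh tend to zero. Dominated convergence yields
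\[
J(v)-W(m,t)=\e\int_t^T\big[\ell_s(v_s)-\min\ell_s\big]ds,\qquad\ell_s(v):=u(Y_s,\mu_s,s)\cdot f_3v+g(Y_s,\mu_s,v,s).
\]
Since $2\lambda I\le D_v^2g\le lI$, it follows that
\begin{equation}\label{eq:verif}
\lambda\,\mathcal E(v)\le J(v)-W(m,t)\le\tfrac l2\,\mathcal E(v),\qquad\mathcal E(v):=\e\int_t^T|v_s-\sv(Y_s,\mu_s,s)|^2ds .
\end{equation}
In particular $W\le\V$. Taking $W=\V$ and the optimal control in \eqref{eq:verif} gives the feedback formula.

For the reverse inequality, let $m$ have compact support. Let $\tau(s)$ be the last point not exceeding $s$ in a grid of mesh $\epsilon$ that starts at $t$. Define $v_s:=\sv(Y_{\tau(s)},\mu_{\tau(s)},\tau(s))$ successively on the intervals of the grid. As $\sv$ has linear growth, the standard moment estimates give
\[
\e|Y_s|^4\le K',\qquad\e|Y_s-Y_{\tau(s)}|^2\le K'\epsilon,
\]
with $K'$ independent of $\epsilon$. The laws $\mu_s$ therefore stay in a fixed compact subset of $\pr(\brn)$. Since $\sv$ is uniformly continuous on compact sets, $v_s-\sv(Y_s,\mu_s,s)\to0$ in probability, uniformly in $s$. This difference is bounded in $L^4$, so $\mathcal E(v)\to0$, and \eqref{eq:verif} gives $\V(m,t)\le W(m,t)$. Compactly supported measures are dense and both functions are continuous. Hence $W=\V$. \qed

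\section{Proof of Statements in Section~\ref{sec:6}}\label{app:D}

\subsection{Proof of Lemma~\ref{lem:hess}}

Suppose first that $m$ has full support, and write $\mathsf Z(x,m,t)=(Y^x,v^x)$. By Theorem~\ref{thm:bellman}, for $m$-almost every $x$ we have
\[
v^x=\hat v(Y^x,\mu_s,s;\pp(Y^x,\mu_s,s))
\]
up to time $T$, and $v^x=0$ afterwards. The feedback is $C$-Lipschitz in $Y^x$. So both sides are continuous in $x$ as elements of $\A$, and the identity holds for every $x$. All the $Y^x$ thus solve one SDE with $C$-Lipschitz coefficients. The Burkholder-Davis-Gundy and Gronwall inequalities give
\[
\|\mathsf Z(x,m,t)-\mathsf Z(x',m,t)\|_{L^8(\mathbb P\otimes\rho)}\le C|x-x'| .
\]
Measures of full support are dense, so Fatou's lemma extends this bound to every $m$. Applied to difference quotients, it gives $\|\zeta\|_{L^8}\le C$. Since $\zeta$ is continuous in $(x,m,t)$ with values in $L^2$, interpolation shows that it is continuous with values in $L^4$.

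By Lemmas~\ref{lem:F} and \ref{lem:comp}, $\mathsf M$ is regular with values in $L^2$. In \eqref{eq:exact}, take $m=[X]$ and $(x',m')=(x+\epsilon h,[X+\epsilon\bh])$, and divide by $\epsilon$. The quotient $(\mathsf M'-\mathsf M)/\epsilon$ converges in $L^2$, and $\zeta'\to\zeta$ in $L^4$. By H\"older's inequality, $D_x\pp$ has the derivatives
\[
D(D_x\pp)h=\e\int\zeta^*(D\mathsf M\,h)\,\zeta\,d\rho,\qquad\dd(D_x\pp)(\xi)h=\e\int\zeta^*(\dd\mathsf M(\xi)h)\,\zeta\,d\rho,
\]
and they are bounded and continuous. \qed

\subsection{Proof of Lemma~\ref{lem:M}}

Fix $t,m,m'$. Then $\HH[u](m_\theta,t)=\int h_\theta\,dm_\theta$, where
\[
h_\theta(\xi):=\min_v\{u\cdot f+g\}+\tfrac12\sum_j\sigma^j\cdot D_\xi u\,\sigma^j,
\]
with all functions evaluated at $(\xi,m_\theta,t)$. By \eqref{eq:flat} and the envelope theorem, $h_\theta(\xi)$ is $C^1$ in $\theta$. Its derivative is the integral against $d(m'-m)(x)$ of
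\[
f(\xi,m_\theta,\hat v,t)\cdot\dn{u}(x)+\tfrac12\operatorname{Tr}\Big[\sigma\sigma^*\dn{D_\xi u}(x)\Big]+u\cdot f_2x+\sum_j(D_\xi u\,\sigma^j)\cdot\sigma_2^jx+\dn{g}(\xi,m_\theta,\hat v,t)(x).
\]
By \eqref{eq:dH}, this is the expression in braces in \eqref{eq:M}. It is continuous, and it is bounded by a constant times $(1+|\xi|^2)(1+|x|^2)$, uniformly in $t$ and for bounded $|m_\theta|_2$. This gives the continuity and growth of $\MM[u]$. It also justifies Fubini's theorem in
\[
\frac d{d\theta}\int h_\theta\,dm_\theta=\int h_\theta\,d(m'-m)+\int\dd_\theta h_\theta\,dm_\theta=\int\MM[u](x,m_\theta,t)\,d(m'-m)(x).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:master}}

The computation just made, with $g_T$ in place of $h$, shows that $U_T$ is a version of the derivative of $G_T$. Hence, for any $u\in\mathcal C_2$, Lemma~\ref{lem:M} shows that
\begin{equation}\label{eq:pair}
U^u:=U_T+\int_t^T\MM[u]\,ds\quad\text{is a version of the derivative of}\quad W^u:=G_T+\int_t^T\HH[u]\,ds .
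\end{equation}

\emph{Existence.} The maps $\pp$ and $D_x\pp$ are regular. By Lemma~\ref{lem:flat}, they have jointly continuous linear functional derivatives, bounded by $C|\xi|$. So $\pp\in\mathcal C_2$. Set $\U:=U^{\pp}$. Theorem~\ref{thm:bellman} says that $W^{\pp}=\V$. By \eqref{eq:pair}, $\U$ is a version of the derivative of $\V$, and so $D_x\U=\pp$. By its definition, $\U$ is then $C^1$ in $t$ and solves \eqref{eq:master}.

\emph{Uniqueness.} Let $U$ be a classical solution and $u=D_xU$. Integrating \eqref{eq:master} in time gives $U=U^u$. By \eqref{eq:pair}, $D_x\dn{W^u}=u$, so $W^u$ is a classical solution of \eqref{eq:bellman}. Theorem~\ref{thm:bellman} gives $W^u=\V$. Therefore $u=\pp$ and $U=U^{\pp}=\U$.

\emph{Derivatives.} The integrals in $\MM[\pp]$ and $U_T$ vanish at $x=0$ by our normalization. Hence
\[
\U(x,m,t)=g_T(0,m)+\int_t^TH\big(0,m,s;\pp,\tfrac12D_x\pp\,\sigma\big)ds+\int_0^1\pp(\theta x,m,t)\cdot x\,d\theta,
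\]
where $\pp$, $D_x\pp$ and $\sigma$ in the first integral are evaluated at $(0,m,s)$. Each term has a linear functional derivative; for the second, this was computed in the proof of Lemma~\ref{lem:M}. So $\dn{\U}$ exists. Now take the normalized derivative, which is unique, on both sides of
\[
\U(x+h)-\U(x)=\int_0^1\pp(x+\theta h)\cdot h\,d\theta,\qquad\pp(x+h)-\pp(x)=\int_0^1D_x\pp(x+\theta h)h\,d\theta .
\]
By continuity, $D_x\dn{\U}=\dn{\pp}$ and $D_x^2\dn{\U}=\dn{D_x\pp}$. Together with Theorem~\ref{thm:FB}(d) and the bounds on $\pp$ and its derivatives, this proves \eqref{eq:rep} and \eqref{eq:bounds}. \qed

\end{document}
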